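# The Exact Range of Conventional IVX Inference under Heavy Tails and Long Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasparis (2026) proved that a weighted IVX t-statistic is asymptotically standard normal for several classes of persistent covariates with tail index $\alpha$. His result requires the squared weight to grow more slowly than $|x|^\alpha$, and the memory parameter $d$ to lie below $2-1/\alpha$ (or to be at most one). We determine the range of validity for the weights $\operatorname{sgn}(x)|x|^p$, $0<p\le1$. The main tool is a mixed normal limit theorem, according to which a covariate with infinite variance behaves as if it were exogenous, whatever its linear dynamics.

For autoregressive roots tending to one, the results are as follows. Under infinite variance, the test is valid if and only if $2p\le\alpha$ or $d\ge1-1/(2p)$. Under finite variance it is valid for $d\le3/2$, and this bound is sharp. The original, unweighted IVX test is valid uniformly over all continuous innovation distributions, with no moment or tail condition, for $1/2\le d\le3/2$. Neither endpoint can be moved.

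*Keywords.* Fractional process; heavy tails; IVX; leverage; mixed normality; predictive regression; uniform inference

## 1. Introduction

Many economic predictors are both persistent and heavy tailed, and neither feature can be measured accurately. It is therefore useful to know exactly when normal critical values remain correct in the regression

$$y_{t+1}=\mu+\beta f(x_t)+u_{t+1},\qquad t=1,\dots,n. \tag{1}$$

Here $u_t$ is a martingale difference with finite variance, which may depend strongly on the innovations of $x_t$.

The IVX method of Phillips and Magdalinos (2009) and Kostakis, Magdalinos and Stamatogiannis (2015) instruments $x_t$ by a less persistent filtered series $z_t$. Holberg and Ditlevsen (2023) and Magdalinos and Petrova (2025) obtain uniform validity for procedures of this kind under finite variance and short-memory innovations.

The closest work is Kasparis (2026), hereafter K2026, which builds on Duffy and Kasparis (2021). It uses the instrument $w(z_t)$ and proves in its Theorems 14–16 that the resulting W-IVX t-statistic is asymptotically $N(0,1)$ for heavy-tailed stationary, fractional, and nearly or mildly integrated covariates. Those theorems have three limitations.

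- They need $w(x)^2=O(|x|^\lambda)$ for some $\lambda<\alpha$. This excludes the original choice $w(x)=x$ for every $\alpha$.
- They need $d<2-1/\alpha$ when $\alpha>1$, and $d\le1$ otherwise.
- Roots that are close but not equal to one require short memory, $\alpha>1$, and a rate separated from that of the instrument.

The simulations in K2026 suggest that the growth condition is not necessary. We show when it is and when it is not. For $w(x)=\operatorname{sgn}(x)|x|^p$ with $0<p\le1$, and a unit root in $x_t$, our results read as follows.

| Innovations | Weight | The W-IVX test is valid |
|---|---|---|
| Infinite variance, index $\alpha\in(0,2]$ | $2p\le\alpha$ | for all $d>0$ |
| Infinite variance, index $\alpha\in(0,2)$ | $2p>\alpha$ | if and only if $d\ge1-1/(2p)$ |
| Finite variance | any $p$ | for $d\le3/2$; for Gaussian innovations, only then |
| All continuous laws, uniformly | $p=1$ | if and only if $1/2\le d\le3/2$ |

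The positive results also cover roots approaching one, at any rate when $d<3/2$ and at the local-to-unity rate otherwise. The first two rows hold even without IVX filtering. They follow from a theorem for arbitrary linear arrays: under infinite variance the test is valid exactly when no observation has appreciable leverage. This is the classical criterion for fixed designs (Huber, 1973).

The underlying idea has a history. Jointly convergent Brownian and non-Gaussian stable partial sums are asymptotically independent (Resnick and Greenwood, 1979). Knight (1989, 1991) used this fact for M-estimation with infinite-variance unit roots; see also Sohrabi and Zarepour (2015). On the same grounds, K2026 (Section 6) reports preliminary work of Kasparis and Wang indicating that the unfiltered weighted estimator is mixed normal for $\alpha<2$.

Our Theorem 1 proves a result of this type without any invariance principle or domain of attraction. The dividing line turns out to be infinite variance, rather than $\alpha<2$. Wang (2014) and Rémillard and Vaillancourt (2023) give related mixed normal theorems, in which the variance is driven by a Brownian motion.

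Section 2 states the assumptions, Section 3 develops the limit theory, and Section 4 applies it to IVX. Proofs are in the Appendix.

**Notation.** We write $x^{\langle p\rangle}=\operatorname{sgn}(x)|x|^p$ and $q=2p$. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. We write $X\asymp_pY$ if $X=O_p(Y)$ and $Y=O_p(X)$. Medians are smallest medians. Dependence on $n$ is often suppressed.

## 2. Models and Main Assumptions

### 2.1. Covariates

**Assumption INN (innovations).** *The $\xi_j$, $j\in\mathbb Z$, are i.i.d. and absolutely continuous, and one of the following holds.*

- **FV.** *$E\xi_1=0$ and $E\xi_1^2<\infty$. In this case we put $\alpha=2$.*
- **HT.** *$E\xi_1^2=\infty$, and $P(|\xi_1|>y)$ is regularly varying with index $-\alpha$, where $\alpha\in(0,2]$. Moreover, $\xi_1$ has mean zero if $\alpha>1$ and is symmetric if $\alpha=1$.*

**Assumption FAR (fractional autoregression).** *Let $x_0=0$ and $x_t=\rho_nx_{t-1}+v_t$, where $\rho_n$ converges and $0\le\rho_n\le1+C/n$. Let $v_t=\sum_kc_k\xi_{t-k}$ with $c_0\ne0$.*

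**(i)** *One of the following holds, with $c\neq0$.*

- **SM.** *$\delta=0$, $\sum|c_k|<\infty$ and $\sum c_k\ne0$.*
- **LM.** *$\delta>0$ and $c_k\sim ck^{\delta-1}$.*
- **NM.** *$-1<\delta<0$, $c_k\sim ck^{\delta-1}$ and $\sum c_k=0$.*

**(ii)** *The sum defining $v_t$ runs over $0\le k<t$ (type II). It may instead run over all $k\ge0$ (type I) if $c_k=O(k^{-\nu})$ with $\nu>1/\alpha$. Here $\nu\ge1$ under SM, and $\nu=1-\delta$ otherwise.*

**(iii)** *If $\delta\ge1/2$, then $\rho_n=1+O(1/n)$.*

The memory parameter of $x_t$ is $d=1+\delta$ if $\rho_n\to1$, and $d=\delta$ otherwise. The IVX instrument is defined by $z_0=0$ and

$$z_t=\rho_zz_{t-1}+x_t-x_{t-1},\qquad \rho_z=1-1/\kappa_z,\qquad 1\le\kappa_z\to\infty .$$

We allow $\kappa_z=\infty$. Then $z_t=x_t$, which gives the WIV estimator of K2026, and least squares if $f=w$.

### 2.2. Regression Errors

**Assumption MDE (martingale difference error).** *For each $n$, $(\xi_t,u_t)$ is adapted to a filtration $(\mathcal F_t)$, and $\xi_j$ is $\mathcal F_0$-measurable for $j\le0$. For $t\ge1$:*

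**(i)** *$E(u_t\mid\mathcal F_{t-1})=0$ and $E(u_t^2\mid\mathcal F_{t-1})=\sigma^2>0$;*

**(ii)** *$E(u_t^2\,1\{|u_t|>H\}\mid\mathcal F_{t-1})\le\omega(H)$, where $\omega$ is fixed and $\omega(H)\to0$ as $H\to\infty$;*

**(iii)** *$\xi_t$ is independent of $\mathcal F_{t-1}$.*

**Remark 1.** The dependence between $u_t$ and $\xi_t$ is unrestricted. Condition (iii) holds, for example, when the pairs $(u_t,\xi_t)$ are i.i.d. It does not appear in K2026, whose IVX theorems have nonrandom limit variances. Ours are in general random.

Put $w_t=z_t^{\langle p\rangle}$, let $\bar w$ be its sample mean, and set $V=\sum w_t^2$ and $\bar V=\sum(w_t-\bar w)^2$. At the true value of $\beta$, and whatever $f$ is, the W-IVX t-statistic equals

$$T_n=\frac{\sum_{t=1}^n(w_t-\bar w)u_{t+1}}{\hat\sigma\,\bar V^{1/2}}. \tag{2}$$

As in K2026, $\hat\sigma$ is any consistent estimator of $\sigma$. The residual standard deviation computed under the null is one. We call the test **valid** if $T_n\to_dN(0,1)$ for every array of errors satisfying Assumption MDE.

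## 3. Limit Theory under Infinite Variance

**Definition 1.** *A* Fourier functional *is a sequence*

$$Y_n=\int\Theta_n(r)\exp\Big\{i\sum_{j=1}^n\lambda_{nj}(r)\xi_j\Big\}\,\varrho_n(dr).$$

*Here the frequencies $\lambda_{nj}(r)$ are deterministic, $\Theta_n(r)$ is $\mathcal F_0$-measurable with $|\Theta_n|\le1$, and the measures $\varrho_n$ have bounded total mass.*

*Random matrices $Q_n$ are* Fourier approximable *if, for each $\eta>0$, there are a continuous map $\Gamma$ and a vector $Y_n$ of real Fourier functionals, of fixed dimension, such that*

$$\limsup_nP(|Q_n-\Gamma(Y_n)|>\eta)\le\eta.$$

The relevant examples come from an arbitrary linear array

$$z_t=m_t+\sum_{j=1}^tA_{tj}\xi_j, \tag{3}$$

with $m_t$ measurable with respect to $\mathcal F_0$ and $A_{tj}$ deterministic. For any positive constants $s_{tn}$ and $b_n$, both

$$\frac1n\sum_tF(z_t/s_{tn})\quad(F\in C_c^\infty)\qquad\text{and}\qquad\exp\Big\{-\sum_t|z_t|^q/b_n\Big\}\quad(0<q\le2) \tag{4}$$

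are Fourier functionals. For the first, use Fourier inversion. For the second, note that $e^{-|x|^q}$ is the characteristic function of a symmetric stable law.

**Theorem 1.** *Let the $\xi_j$ be i.i.d. and absolutely continuous with $E\xi_1^2=\infty$, and let Assumption MDE hold. For $\mathcal F_t$-measurable $g_t\in\mathbb R^k$, put $M_n=\sum_{t=1}^ng_tu_{t+1}$ and $Q_n=\sum_{t=1}^ng_tg_t'$. Suppose that:*

**(i)** *$\max_t|g_t|\to_p0$;*

**(ii)** *$Q_n$ is Fourier approximable, and $Q_n\to_dQ$.*

*Then $(M_n,Q_n)\to_d(\sigma Q^{1/2}N,Q)$, where $N\sim N(0,I_k)$ is independent of $Q$.*

**Remark 2.** Approximability holds whenever the entries of $Q_n$ can be approximated in probability by averages of compactly supported continuous functions of $z_t/s_n$. K2026 reduces the sample moments of its asymptotically homogeneous weights to this form. Theorem 1 therefore applies to those weights too.

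**Theorem 2.** *Let the $\xi_j$ be as in Theorem 1, let $z_t$ be any array (3), and let $0\le p\le1$. Suppose that:*

**(i)** *if $p>0$, then $V\asymp_pb_n$ for some constants $b_n$; if $p=0$, then $|z_t|\asymp_ps_{tn}$ uniformly in $t$ for some constants $s_{tn}>0$;*

**(ii)** *$V=O_p(\bar V)$.*

*Then the test is valid if and only if*

$$\max_{t\le n}w_t^2/V\to_p0. \tag{5}$$

*Under HT, condition (i) holds automatically for $z_t=\sum_{j\le t}A_{tj}\xi_j$, where $A$ is any deterministic array with no zero row for which the series converge a.s.*

Condition (ii) says that the instrument is not asymptotically collinear with the intercept. It is the counterpart of condition (vi) in Theorems 15 and 16 of K2026.

## 4. IVX for Parametric Inference

We begin with a fixed innovation distribution.

**Theorem 3.** *Suppose that Assumptions INN and FAR hold, and that $0<p\le1$.*

**(a)** *Under HT, and for any $\kappa_z\to\infty$, including $\kappa_z=\infty$:*

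- **(i)** *if $2p\le\alpha$, the test is valid;*
- **(ii)** *if $2p>\alpha$, and either $\rho_n\to1$ or $p>1/2$, the test is valid if and only if $d\ge1-1/(2p)$.*

**(b)** *Under FV, the test is valid if $\kappa_z=o(n)$ and $\delta\le1/2$.*

**(c)** *If $\xi_1$ is Gaussian, $\rho_n=1$, $\kappa_z=o(n)$ and $d>3/2$, the test is not valid.*

*Parts (a)(i) and (b) also hold for $p=0$, provided $V=O_p(\bar V)$.*

**Remark 3.** For $p=1$ and $\alpha<2$, the threshold is $d=1/2$ and not the nonstationarity boundary $1-1/\alpha$. Thus unweighted IVX fails for some nonstationary covariates.

Part (a) also shows that least squares inference on a unit root covariate is conventional when $\alpha=2$ and the variance is infinite. Such innovations are in the domain of attraction of the normal law.

Theorem 3 is pointwise in the distribution of $\xi_1$, so its approximation may be poor for nearly Gaussian innovations. The next result shows that IVX filtering delivers uniformity.

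**Theorem 4.** *Let $p=1$ and $\kappa_z=o(n)$. Let Assumption FAR hold with a type II process, $\rho_n\to1$ and*

$$1/2\le d\le3/2 .$$

*Suppose only that the $\xi_j$ are i.i.d. with a continuous distribution function, which may depend on $n$. Then the test is valid.*

Since the distribution may change with $n$, the convergence is uniform over all continuous distributions. No moment, tail, symmetry or centering condition is involved. For $\rho_n=1$, parts (a)(ii) and (c) of Theorem 3 show that the conclusion fails for every $d\in(0,1/2)$ and every $d>3/2$.

**Remark 4.** Three questions are not settled here.

- We prove uniformity in the distribution only for $p=1$.
- If $\lim\rho_n<1$ and $\alpha<2p\le1$, validity is still equivalent to (5), but we do not express (5) in terms of $d$.
- The explicit ranges concern signed powers and an unweighted intercept. For the other weights in K2026 we offer only Theorem 1.

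## APPENDIX

We use two standard facts (Bingham, Goldie and Teugels, 1987, Sections 1.5–1.6).

- *Potter's bound.* If $F>0$ is monotone and regularly varying with index $-\alpha$, and $\alpha'<\alpha$, then $F(\lambda y)\le C\lambda^{-\alpha'}F(y)$ for $\lambda\ge1$ and $y$ bounded away from zero.
- *Karamata's theorem.* With the centering in HT, it gives $|E\xi_11\{|\xi_1|\le y\}|\le Cy\,E(\xi_1^2/y^2\wedge1)$ for all $y>0$.

## A. Proofs for Section 3

### A.1. Supporting Result

Under FV put $R_j=1$. Under HT, let $R_j$ be the least number $2^ky_0$, $k\ge0$, that is at least $|\xi_j|$. The constant $y_0$ is so large that every such value has positive probability.

Put $U(y)=E(R_1^2/y^2\wedge1)$. This function is comparable to a regularly varying function of index $-\alpha$, so it obeys Potter's bound. By Markov's inequality, for any coefficients $h_j$,

$$P\Big(\sum_jh_j^2R_j^2>x^2\Big)\le\sum_jU(x/|h_j|). \tag{6}$$

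For $z_t=\sum_{j\le t}A_{tj}\xi_j$ as in the last sentence of Theorem 2, and $0<q\le2$, define

$$S_t=\Big(\sum_jA_{tj}^2R_j^2\Big)^{1/2},\qquad S=\sum_{t\le n}S_t^q .$$

Let $s_t$ and $b$ be the medians of $S_t$ and $S$.

**Lemma 1.** *Under Assumption INN, the following hold uniformly in the array and in $t$.*

**(a)** *$\sup_yP(|z_t-y|\le\eta S_t\mid R)\to0$ as $\eta\to0$, uniformly in $R=(R_j)$.*

**(b)** *$S_t\asymp_ps_t$, $S\asymp_pb$, $\sum_ts_t^q\lesssim b$, and $\sum_jU(s_t/|A_{tj}|)\le4$.*

**(c)** *$|z_t|\asymp_ps_t$ and $V\asymp_pb$.*

**(d)** *Under HT, (5) holds if and only if $\max_tS_t^q=o_p(S)$.*

**Proof.** **(a)** Given $R$, the variables $\xi_j/R_j$ are independent and have uniformly integrable squares. Their concentration functions tend to zero uniformly. Under HT this is because the law of $|\xi_j|/R_j$ given $R_j=2^ky_0$ converges, as $k\to\infty$, to a continuous law. In particular, their variances are bounded away from zero.

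If some $|A_{tj}|R_j\ge\sqrt\eta\,S_t$, condition on all the other variables. Otherwise apply Lindeberg's theorem. In both cases the probability is small.

**(b)** The first two claims are trivial under FV. Under HT, let $R^*$ be the coordinatewise maximum of $N$ independent copies of $R$. By Potter's bound, $R_j^*$ is stochastically smaller than $KR_j$ for some $K=K(N)$. Since $S$ is increasing and $q$-homogeneous in $R$,

$$P(S\le x)\le P(S(R^*)\le K^qx)\le P(S\le K^qx)^N .$$

Taking $x=b$ and $x=b/(2K^q)$, with $N$ large, gives $S\asymp_pb$. The same argument applies to $S_t$.

If a random variable takes values in $[0,x]$ and has mean at least $x/2$, then it is at least $x/4$ with probability at least $1/3$. Applied to $\sum s_t^q1\{S_t\ge s_t\}\le S$, this gives $\sum s_t^q\lesssim b$.

Finally, $X=\sum_j(A_{tj}^2R_j^2/s_t^2\wedge1)$ satisfies $P(X\le1)\ge1/2$ and $\operatorname{Var}X\le EX$. Chebyshev's inequality gives $EX\le4$.

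**(c)** The lower bound for $|z_t|$ follows from (a) and (b). By (a) and Markov's inequality, the indices with $|z_t|\le\eta S_t$ carry at most half of $S$ with high probability. This gives the lower bound for $V$.

Under FV the upper bounds follow from second moments, so assume HT. For large $K$, with high probability no term $A_{tj}\xi_j$ exceeds $Ks_t$ in modulus. By (b) and Karamata's theorem, the sum of the terms truncated at that level has mean and standard deviation $O(Ks_t)$. Hence $z_t=O_p(s_t)$.

Let primes denote an independent copy, and put $\tilde z=z-z'$. Given the variables $|\xi_j-\xi_j'|$, each $\tilde z_t$ is a Rademacher sum with variance at most $(S_t+S_t')^2$. Hence $\sum|\tilde z_t|^q=O_p(b)$.

Choose $K$ with $P(|z_t'|\le Ks_t)\ge1/2$ for all $t$. Given $z$, with probability at least $1/3$ the indices with $|z'_t|\le Ks_t$ carry a quarter of $V$. On that event,

$$V\le8\sum|\tilde z_t|^q+8K^q\sum s_t^q .$$

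Therefore $V=O_p(b)$.

**(d)** For necessity, apply (a) at the index that maximizes $S_t$, and use (c). Conversely, if $\max S_t^q=o_p(b)$, then $\max s_t^q=o(b)$. The conditional mean of $\sum\tilde z_t^4$ is at most

$$3\max_t(S_t+S_t')^{4-q}\sum_t(S_t+S_t')^q=o_p(b^{4/q}).$$

Conditioning on $z$ gives $P(\max|z_t|>x+K\max s_t)\le2P(\max|\tilde z_t|>x)$, and (5) follows. ∎

### A.2. Proofs of Main Results

**Proof of Theorem 1.** *Step 1: one innovation.* Let $\psi$ be the characteristic function of $\xi_1$, and let $\tilde\xi$ be the difference of two independent copies of $\xi_1$. Put $D_\lambda=e^{i\lambda\xi_1}-\psi(\lambda)$ and

$$\epsilon(\lambda)^2=E|D_\lambda|^2=1-|\psi(\lambda)|^2=E(1-\cos\lambda\tilde\xi).$$

Since $E\tilde\xi^2=\infty$, Fatou's lemma gives $|\lambda|=o(\epsilon(\lambda))$ as $\lambda\to0$. For every $H$,

$$E|D_\lambda|\le E|e^{i\lambda\tilde\xi}-1|\le H|\lambda|+\sqrt2\,P(|\tilde\xi|>H)^{1/2}\epsilon(\lambda).$$

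By absolute continuity, $\epsilon(\lambda)\to0$ forces $\lambda\to0$. Thus $E|D_\lambda|=o(\epsilon(\lambda))$ as $\epsilon(\lambda)\to0$.

Splitting at $|u_t|=H$ and using Assumption MDE, we obtain

$$E\big[(|u_t|+\sigma)\,|e^{i\lambda\xi_t}-\psi(\lambda)|\ \big|\ \mathcal F_{t-1}\big]\le(H+\sigma)E|D_\lambda|+\omega(H)^{1/2}\epsilon(\lambda). \tag{7}$$

Optimizing over $H$, the left side is at most $\epsilon(\lambda)\varpi(\epsilon(\lambda))$, where $\varpi$ is bounded and nondecreasing with $\varpi(0+)=0$.

*Step 2: an exponential martingale.* Fix $\ell\in\mathbb R^k$ and $K<\infty$. Choose $\eta_n\to0$ with $P(\max|g_t|>\eta_n)\to0$. Put $\gamma_1=0$ and

$$\gamma_{t+1}=\ell'g_t\,1\Big\{|g_t|\le\eta_n,\ \sum_{j\le t}|g_j|^2\le K\Big\},\qquad Z_t=\prod_{j\le t}\frac{e^{i\gamma_ju_j}}{E(e^{i\gamma_ju_j}\mid\mathcal F_{j-1})}.$$

The denominators equal $1-\sigma^2\gamma_j^2(1+o(1))/2$, uniformly. For large $n$, therefore, $Z$ is a uniformly bounded martingale with $Z_0=1$, and

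$$Z_{n+1}=\exp\Big\{i\sum\gamma_tu_t+\tfrac{\sigma^2}2\sum\gamma_t^2+o(1)\Big\},\qquad|\Delta Z_t|\le C|\gamma_t|(|u_t|+\sigma). \tag{8}$$

*Step 3: orthogonality.* Let $\chi=\Theta\exp(i\sum_{j\le n}\lambda_j\xi_j)$, with $\Theta$ as in Definition 1, and put $\chi_t=E(\chi\mid\mathcal F_t)$. Write $\epsilon_t=\epsilon(\lambda_t)$ and $\pi_t=\prod_{t<j\le n}|\psi(\lambda_j)|$. Then

$$|\Delta\chi_t|\le\pi_t|e^{i\lambda_t\xi_t}-\psi(\lambda_t)| .$$

By (7) and (8),

$$|E(Z_{n+1}-1)\chi|=\Big|\sum_tE\,\Delta Z_t\,\Delta\chi_t\Big|\le C\,E\sum_t|\gamma_t|\,\pi_t\epsilon_t\varpi(\epsilon_t).$$

The key point is the telescoping bound

$$\sum_t\pi_t^2\epsilon_t^2=\sum_t(\pi_t^2-\pi_{t-1}^2)\le1 .$$

By Cauchy–Schwarz, the indices with $\epsilon_t\le\eta$ contribute at most $C\varpi(\eta)$. Among the other indices, the $m$-th from the end has $\pi_t\le(1-\eta^2)^{(m-1)/2}$. These indices therefore contribute at most $C\eta_n/\eta^2$.

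Hence $E(Z_{n+1}-1)\chi\to0$ uniformly in the frequencies. It follows that $E(Z_{n+1}-1)Y_n\to0$ for every Fourier functional $Y_n$.

*Step 4: conclusion.* Fourier functionals are bounded and form an algebra. By Weierstrass's theorem and Definition 1, $E(Z_{n+1}-1)G(Q_n)\to0$ for every compactly supported continuous $G$.

Take $G(Q)=G_0(Q)e^{-\sigma^2\ell'Q\ell/2}$, and take $K$ larger than the trace on the support of $G_0$. On the event $\{G_0(Q_n)\ne0,\ \max|g_t|\le\eta_n\}$, the truncation in Step 2 has no effect. So (8) yields

$$Ee^{i\ell'M_n}G_0(Q_n)\to E\,G_0(Q)e^{-\sigma^2\ell'Q\ell/2}.$$

This is the assertion. ∎

If all the frequencies vanish, Step 3 is trivial. In that case Theorem 1 holds without infinite variance.

**Proof of Theorem 2.** Assume (5). Let $g_t=(n^{-1/2},b_n^{-1/2}w_t)'$, with $b_n=n$ if $p=0$. Then $\max|g_t|\to_p0$ and $Q_n$ is tight. Its entries are $Q_{11}=1$, $Q_{22}=V/b_n$ and $Q_{12}=(nb_n)^{-1/2}\sum w_t$.

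Let $p>0$. The entry $Q_{22}$ is approximable, by (4) and tightness. With $s=(b_n/n)^{1/q}$, we have $Q_{12}=n^{-1}\sum(z_t/s)^{\langle p\rangle}$. For each $\eta>0$, choose $F\in C_c^\infty$ with $|x^{\langle p\rangle}-F(x)|\le\eta(1+|x|^q)$. Then

$$\Big|Q_{12}-n^{-1}\sum F(z_t/s)\Big|\le\eta(1+Q_{22}),$$

so $Q_{12}$ is approximable.

If $p=0$, then $Q_{22}\to_p1$. For $Q_{12}$, use $F(z_t/s_{tn})$, where $|F|\le1$ and $F=\operatorname{sgn}$ on $\{\eta\le|x|\le1/\eta\}$.

In both cases,

$$T_n=\frac{M_{n,2}-Q_{12}M_{n,1}}{\hat\sigma\,(Q_{22}-Q_{12}^2)^{1/2}} .$$

By (i) and (ii), $Q_{22}-Q_{12}^2$ is a.s. positive in every subsequential limit. Theorem 1 gives $T_n\to_dN(0,1)$.

Conversely, take i.i.d. Rademacher errors independent of $z$, and $\hat\sigma=1$. Put $l_t=(w_t-\bar w)/\bar V^{1/2}$. Then $ET_n^6\le15$ and $ET_n^4=3-2E\sum l_t^4+o(1)$. Validity therefore forces $\max|l_t|\to_p0$. This implies (5), since $\bar V\le V$ and $\bar w^2\le V/n$.

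The last assertion of the theorem is Lemma 1(c). ∎

## B. Proofs for Section 4

### B.1. Supporting Result

Let $\rho_1\le\rho_2$ be $\rho_n$ and $\rho_z$ in increasing order, and put $\kappa_i=\min\{n,1/(1-\rho_i)_+\}$. Under Assumption FAR, $z_t=\sum_{j\le t}A_{tj}\xi_j$, where $A_{tj}=a_{t-j}$ for $j\ge1$ and $a_0=c_0$.

We write $\|a\|_r$ for the $\ell^r$ quasi-norm over $0\le k<n$, and $\|a\|_r'$ for the one over $0\le k<n/4$. Let $s$ be the median of $(\sum_{k<n/4}a_k^2R_k^2)^{1/2}$.

**Lemma 2.** *Under Assumption FAR, the following hold.*

**(a)** *$\|a\|_2\lesssim\|a\|_2'$.*

**(b)** *If $\kappa_z=o(n)$ and $\delta\le1/2$, then $\sum_{\theta n\le k<n}a_k^2=o(\|a\|_2^2)$ for each $\theta>0$.*

**(c)** *Let $\rho_n\to1$ or $q>1$. If $d\ge1-1/q$, then $\|a\|_\infty=o(\|a\|_q')$. Otherwise $\|a\|_q\lesssim1$.*

**(d)** *If $\rho_n\to1$ and $\delta\le1/2$, then $\|a\|_\infty=o(\max_{t\le n}|a_0+\dots+a_{t-1}|)$.*

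**(e)** *Under Assumption INN, $\sum_{j\le0}\max_{t\le n}A_{tj}^2\,R_j^2=O_p(s^2)$.*

**Proof.** Let $e^{(i)}$ be the coefficient sequence of $(1-L)/(1-\rho_iL)$, where $L$ is the lag operator. Put $r_k=\rho_1^k$ and $C_k=c_0+\dots+c_k$, so that $C_k\sim c'k^\delta$ with $c'\ne0$. With $\tilde a=r*c$ and $h=e^{(2)}*r$,

$$a=e^{(1)}*e^{(2)}*C=e^{(2)}*\tilde a=h*c .$$

On lags up to $n$ we have $e_0^{(i)}=1$ and

$$\|e^{(i)}\|_1\lesssim1,\qquad|e_k^{(i)}|\lesssim\frac1{k\vee\kappa_i}\ \ (k\ge1),\qquad\|r\|_1\lesssim\kappa_1,\qquad r_k\lesssim\frac{\kappa_1}{1+k}.$$

Splitting a convolution at $k/2$ shows the following, for any $\zeta>-1$. Convolution with $e^{(i)}$ preserves the bound $O((1+k)^\zeta)$, and convolution with $r$ multiplies it by $O(\kappa_1)$. The same splitting gives $|h_k|\lesssim\min(1,\kappa_1/k)$. Also $\|h\|_1\lesssim\kappa_1$.

It follows that $|a_k|\lesssim(1+k)^\delta$ and $|a_k-C_k|\lesssim(1+k)^{\delta+1}/\kappa_1$. So there are constants $k_0$ and $\eta_0<1/4$ such that

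$$a_k/c'\asymp k^\delta\qquad(k_0\le k\le\eta_0\kappa_1). \tag{9}$$

Let $\delta>0$. The terms of $r*c$ eventually have the sign of $c$, and each fixed initial term is $O(1\wedge\kappa_1/k)$. Hence $\tilde a_k/c\asymp k^{\delta-1}(k\wedge\kappa_1)$ for $k_0\le k<n$. Moreover, $|a_k-\tilde a_k|\lesssim\kappa_2^{-1}\sum_{j<k}|\tilde a_j|$. After decreasing $\eta_0$, we get

$$|a_k|\lesssim k^{\delta-1}(k\wedge\kappa_1)\quad(1\le k<n),\qquad\text{with the reverse bound for }k_0\le k\le\eta_0\kappa_2. \tag{10}$$

Let $\delta\le0$. Then

$$\|a\|_1\lesssim\kappa_1^{1+\delta},\qquad\max_{\theta n\le k<n}|a_k|=o(\kappa_1^\delta)\ \text{ if }\kappa_1=o(n). \tag{11}$$

Under SM, both claims follow from the bounds on $h$. Under NM, the second follows from $|a_k|\lesssim(1+k)^\delta$. For the first, write $\tilde a=\sum_jc_j(L^j-1)r$ and use $\|(L^j-1)r\|_1\lesssim j\wedge\kappa_1$.

**(a)** Suppose $\delta<1/2$. By (9)–(11) and $a_0\ne0$, both squared norms are of order $\sum_{k\le\kappa_1}(1+k)^{2\delta}$. If $\delta\ge1/2$, then $\kappa_2\asymp n$ by FAR(iii), and (10) applies.

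**(b)** The tail sum is $o(\kappa_1^{1+2\delta})$, by (11) if $\delta\le0$ and by (10) if $0<\delta<1/2$. In these cases $\|a\|_2^2\gtrsim\kappa_1^{1+2\delta}$. If $\delta=1/2$, the tail sum is $O(\kappa_1^2)$, while $\|a\|_2^2\asymp\kappa_1^2\log(n/\kappa_1)$.

**(c)** Let $\rho_n\to1$, so that $\kappa_1\to\infty$.

- If $\delta\le0$, then $\|a\|_\infty\lesssim1$. By (9), $\|a\|'_q\to\infty$ when $\delta q\ge-1$. When $\delta q<-1$, we have $\|a\|_q\lesssim1$.
- If $\delta>0$, then by (10) a diverging number of lags below $n/4$ have $|a_k|\asymp\|a\|_\infty$. These lags are of order $\kappa_1$ if $\delta\le1$, and of order $n$ if $\delta>1$.

Now let $\lim\rho_n<1$ and $q>1$. Then $\kappa_1$ is bounded, $\kappa_2\to\infty$ and $\delta<1/2$. If $\delta\le0$, (11) gives $\|a\|_q\lesssim1$. If $\delta>0$, (10) reduces the claim to the convergence or divergence of $\sum k^{(\delta-1)q}$.

**(d)** By (9), the partial sum up to $\eta_0\kappa_1$ has order $\kappa_1^{1+\delta}$. On the other hand, $\|a\|_\infty\lesssim1+\kappa_1^\delta$.

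**(e)** Only type I needs proof. For $j=1-m\le0$, we have $A_{tj}=\sum_{l=1}^th_{t-l}c_{l-j}$. The bounds on $h$ give $\max_t|A_{tj}|\lesssim\bar a_m$, where

$$\bar a_m=m^\delta+\kappa_1^\delta\quad(m\le\kappa_1),\qquad\bar a_m=\kappa_1^\delta(\kappa_1/m)^\nu\quad(m>\kappa_1).$$

Lemma 1(b) gives $\sum_{k<n/4}U(s/|a_k|)\le4$. With (9) and $a_0\neq0$, this yields $s\gtrsim1+\kappa_1^\delta$ and $\sum_{m\le\kappa_1}U(s/\bar a_m)\lesssim1$. In particular, $\kappa_1U(s/\kappa_1^\delta)\lesssim1$.

Potter's bound with $\alpha'\in(1/\nu,\alpha)$ now gives $\sum_mU(Ks/\bar a_m)\lesssim K^{-\alpha'}$. Apply (6). ∎

### B.2. Proofs of Main Results

**Proof of Theorem 3(a) and (b).** Write $S_t^2=(S_t^+)^2+(S_t^-)^2$, separating $j\ge1$ from $j\le0$. Let $p>0$. By Lemma 2(e), $\max_tS_t^-=O_p(s)$, so $s_t\lesssim s$ for $t\le n/4$. For $t>n/4$ we have $s_t\ge s$. Hence

$$b\gtrsim ns^q,\qquad\max_t(S_t^-)^q=o_p(S). \tag{12}$$

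*Step 1: $V=O_p(\bar V)$.* Take $t\le n/4$ and $t'>n/2$. By Lemma 1(c), $z_t=O_p(s)$. The coefficients of $z_{t'}-z_t$ include every $a_k$ with $k<n/4$. By Lemma 1(a) and (b), for large $K$ and small $\eta$ the event

$$\{|z_t|\le Ks,\ |z_{t'}-z_t|>\eta s\}$$

has probability close to one, uniformly in the pair. On this event $|w_{t'}-w_t|\gtrsim s^p$.

By Markov's inequality, with high probability the event occurs for at least half of the pairs. Since $\bar V=(2n)^{-1}\sum_{t,t'}(w_t-w_{t'})^2$, we obtain $ns^q=O_p(\bar V)$.

With high probability, a positive fraction of the indices also satisfy $|z_t|\le Ks$. One of them has $(w_t-\bar w)^2\lesssim\bar V/n$. Hence $n\bar w^2=O_p(\bar V)$, and the claim follows from $V=\bar V+n\bar w^2$.

*Step 2: leverage under HT.* The sequence $(S_t^+)^2$ is the convolution of $(a_k^2)$ and $(R_j^2)$. The reverse Minkowski inequality in $\ell^{q/2}$ applies because $q/2\le1$. Used in both orders, it gives

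$$S^{2/q}\ge(\|a\|_q')^2\sum_{j\le n/2}R_j^2,\qquad S^{2/q}\ge(\|a\|_2')^2\Big(\sum_{j\le n/2}R_j^q\Big)^{2/q}. \tag{13}$$

In the other direction,

$$\max_t(S_t^+)^2\le\min\Big\{\|a\|_\infty^2\sum_{j\le n}R_j^2,\ \|a\|_2^2\max_{j\le n}R_j^2\Big\}. \tag{14}$$

Choose $r_n$ with $nP(|\xi_1|>r_n)\to1$.

Suppose $q\le\alpha$. We claim that $\max_{j\le n}R_j^q=o_p(\sum_{j\le n/2}R_j^q)$. For $q<\alpha$, this holds because $ER_1^q<\infty$. For $q=\alpha$, the maximum is $O_p(r_n^\alpha)$. The numbers of $j\le n/2$ with $2^{-m}<|\xi_j|/r_n\le2^{1-m}$ are asymptotically independent Poisson variables, with means of order $2^{m\alpha}$. Thus $r_n^{-\alpha}\sum_{j\le n/2}R_j^\alpha\to_p\infty$, which proves the claim. Now (12)–(14) and Lemma 2(a) give $\max S_t^q=o_p(S)$.

Suppose $q>\alpha$ and $d\ge1-1/q$. By Lemma 1(b), $\sum_{j\le n}R_j^2=O_p(\sum_{j\le n/2}R_j^2)$. So (12)–(14) and Lemma 2(c) give the same conclusion.

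Suppose $q>\alpha$ and $d<1-1/q$. Then Lemma 2(c) gives

$$\sum_t(S_t^+)^q\le\|a\|_q^q\sum_{j\le n}R_j^q=O_p(r_n^q).$$

The left side is at least a constant multiple of $ns^q$ with probability at least $1/3$. Hence $ns^q\lesssim r_n^q$, and so $S=O_p(r_n^q)$. But $\max_tS_t\ge|c_0|r_n$ with probability bounded away from zero. Therefore $\max S_t^q\ne o_p(S)$.

Part (a) now follows from Lemma 1(d) and Theorem 2. For $p=0$, condition (5) is automatic.

*Step 3: finite variance.* By Lemma 2(a) and (e), $s\asymp\|a\|_2$, $\max_ts_t\lesssim s$ and $b\asymp ns^q$. The variables $z_t^2/s^2$ are uniformly integrable. To see this, truncate the innovations and center: the bounded part has bounded fourth moment, and the remainder has small variance.

Thus (5) holds. Moreover, each entry of the matrix $Q_n$ in the proof of Theorem 2 is approximated in $L^1$ by averages $n^{-1}\sum F(z_t/s)$ with $F\in C_c^\infty$. For $p=0$, use $s_t$ in place of $s$.

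By Lemma 2(b), deleting the in-sample lags $k\ge\theta n$ changes such an average by $o_p(1)$. Given $\mathcal F_0$, the modified summands are $\theta n$-dependent, so their average has conditional variance $O(\theta)$.

Since $\theta$ is arbitrary, $Q_n$ is approximable by bounded $\mathcal F_0$-measurable variables. These are Fourier functionals with zero frequencies. Theorem 1 therefore applies, and the proof of Theorem 2 gives (b). ∎

**Proof of Theorem 3(c).** Assume without loss of generality that $\operatorname{Var}\xi_1=1$ and $c>0$. Here $a=\tilde a$ and $\delta>1/2$. We have $a_k>0$ for $k\ge k_0$, and $a_k\sim c\kappa_zk^{\delta-1}$ uniformly for $k/n$ bounded away from zero.

Rescale $z$ so that $\|a\|_2=1$, which does not change $T_n$. By (10), the function $x\mapsto\sqrt n\,a_{\lfloor nx\rfloor}$ then converges in $L^2(0,1)$ to a positive multiple of $x^{\delta-1}$.

*Negative moments.* Put $D=\bar V/n$. Divide the sample into $N+1$ consecutive blocks of nearly equal length, and let $\bar z_m$ be the average of $z_t$ over block $m$. Given the innovations before block $m+1$, the difference $\bar z_{m+1}-\bar z_m$ is Gaussian, with variance bounded below. Hence

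$$P\big(\max_m|\bar z_{m+1}-\bar z_m|\le\eta\big)\le(C_N\eta)^N .$$

Also, $|z_t-z_{t'}|\lesssim|w_t-w_{t'}|(|z_t|+|z_{t'}|)^{1-p}$. By Cauchy–Schwarz,

$$\max_m|\bar z_{m+1}-\bar z_m|\le C_ND^{1/2}\Big(1+n^{-1}\sum z_t^2\Big)^{1/2}.$$

As $N$ is arbitrary, every moment of $1/D$ is bounded for large $n$.

*Choice of errors.* Let $u_j=\xi_j$ for $(1-\theta)n<j\le n$, and let the other errors be independent $N(0,1)$ variables. Take $\hat\sigma=1$. By Burkholder's and Hölder's inequalities, $T_n$ is bounded in $L^2$.

With $w'(x)=p|x|^{p-1}$, Gaussian integration by parts gives

$$ET_n=-n^{-3/2}\sum_{(1-\theta)n<j\le t\le n}a_{t-j}\,E\Big[w'(z_t)\Big\{\frac1{D^{1/2}}+\frac{(w_{j-1}-\bar w)(w_t-\bar w)}{D^{3/2}}\Big\}\Big].$$

For these $t$, the variables $w'(z_t)$ are bounded in $L^r$ for some $r>1$. So the expectations above are bounded, and $E[w'(z_t)D^{-1/2}]$ is bounded away from zero. Next,

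$$(w_{j-1}-\bar w)(w_t-\bar w)\ge-\tfrac14(w_t-w_{j-1})^2\ge-|z_t-z_{j-1}|^{2p}.$$

Translation is continuous in $L^2$, so $\operatorname{Var}(z_t-z_{j-1})$ is uniformly small when $\theta$ is small and $n$ is large. By Hölder's inequality, for small $\theta$ all the expectations exceed a positive constant.

Finally, $n^{-3/2}\sum_{j,t}a_{t-j}$ has a positive limit, and the lags below $k_0$ contribute $o(1)$. Thus $\limsup ET_n<0$. Since $T_n$ is bounded in $L^2$, it does not converge to $N(0,1)$. ∎

**Proof of Theorem 4.** Normalize $\|a\|_2=1$, and write $z=A\xi\in\mathbb R^n$. Let $\Pi$ be the centering projection, and let $B=\Pi A$ have columns $B_j$. We use $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm.

By Lemma 2(b) and (c),

$$\|A\|_{op}\le\|a\|_1=o(\sqrt n),\qquad\|a\|_\infty\to0,\qquad\|B_j\|\le1, \tag{15}$$

and $\|B_j\|\to1$ uniformly for $j\le(1-\theta)n$, for each $\theta>0$. In particular,

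$$\|B'B\|_F^2\le\|B\|_{op}^2\,n=o(n^2).$$

*Step 1: conditioning on the largest innovations.* Fix $K$. Let $\xi_*$ be the median of $\xi_1$, and choose $\tau$ with $P(|\xi_1-\xi_*|>\tau)=K/n$. Put

$$J=\{j\le n:|\xi_j-\xi_*|>\tau\},\qquad\mathcal G=\sigma(J,(\xi_j)_{j\in J}).$$

The size $|J|$ is asymptotically Poisson with mean $K$. Given its size, $J$ is a uniform random set.

Let $\mu_\tau$ and $\varsigma^2$ be the mean and variance of $\xi_1$ given $1\notin J$. Since $\xi_*$ is a median, $|\mu_\tau-\xi_*|\le2\tau/3$ for large $n$. Put $\zeta_j=(\xi_j-\mu_\tau)1\{j\notin J\}$. Given $\mathcal G$, the $\zeta_j$ are independent and centered, and $|\zeta_j|\le2\tau$.

We have $z=z^\circ+A\zeta$, where $z^\circ$ is $\mathcal G$-measurable and

$$\Pi z^\circ=m+\sum_{j\in J}(\xi_j-\mu_\tau)B_j,\qquad m=\mu_\tau B\mathbf 1 .$$

Define

$$\Lambda=\|m\|^2+\sum_{j\in J}(\xi_j-\mu_\tau)^2+n\varsigma^2\ \ge\ |J|\tau^2/9+n\varsigma^2 .$$

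For uniformly chosen distinct $j$ and $l$, (15) gives $E(m'B_j)^2=o(\|m\|^2)$ and $E(B_j'B_l)^2\to0$. So $m$ and the columns $B_j$, $j\in J$, are asymptotically orthogonal. Hence

$$E(\bar V\mid\mathcal G)=\|\Pi z^\circ\|^2+\varsigma^2\sum_{j\notin J}\|B_j\|^2=\Lambda(1+o_p(1)).$$

Expanding $\bar V=\|\Pi z^\circ+B\zeta\|^2$ also gives

$$\operatorname{Var}(\bar V\mid\mathcal G)\lesssim\varsigma^2\|B\|_{op}^2\|\Pi z^\circ\|^2+\varsigma^4\|B'B\|_F^2+n\tau^2\varsigma^2\lesssim\Lambda^2\big(o_p(1)+|J|^{-1}\big). \tag{16}$$

The $o_p$ estimates here and below hold for each fixed $K$. They therefore persist when $K\to\infty$ sufficiently slowly. With such a choice of $K$, (16) gives $\bar V/\Lambda\to_p1$.

*Step 2: a predictable instrument.* Put $g=\Pi z^\circ+A\zeta$. Then $g_t$ equals $z_t$ minus a $\mathcal G$-measurable constant.

The vector $g-\Pi z$ has all entries equal to $\mathbf 1'A\zeta/n$, whose conditional variance is $o(\varsigma^2)=o(\Lambda/n)$. Since $\sum u_t=O_p(\sqrt n)$,

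$$\sum g_t^2=\bar V+o_p(\Lambda),\qquad\sum(z_t-\bar z)u_{t+1}=\sum g_tu_{t+1}+o_p(\sqrt\Lambda).$$

We claim that $\max_tg_t^2=o_p(\Lambda)$. We check the three components of $g$.

- The increments of $B\mathbf 1$ are at most $\|a\|_\infty$, which is $o(\|B\mathbf 1\|_\infty)$ by Lemma 2(d). So $|(B\mathbf 1)_t|$ exceeds half its maximum for a diverging number of $t$, and $\|m\|_\infty=o(\|m\|)$.
- We have $\|B_j\|_\infty\le2\|a\|_\infty\to0$.
- We have $\sum_tE[(A\zeta)_t^4\mid\mathcal G]\le n(3\varsigma^4+4\tau^2\varsigma^2\|a\|_\infty^2)=o_p(\Lambda^2)$.

*Step 3: the dates in $J$.* For $j\in J$ with $j\ge2$,

$$g_{j-1}=m_{j-1}+\sum_{l\in J}(\xi_l-\mu_\tau)B_{j-1,l}+(A\zeta)_{j-1}.$$

For uniformly chosen distinct $j$ and $l$, we have $Em_{j-1}^2\le\|m\|^2/n$ and $EB_{j-1,l}^2\lesssim1/n$. Also $B_{j-1,j}^2\le\|a\|_1^2/n^2=o(1/n)$, and the last term has conditional variance at most $\varsigma^2$. Hence, for fixed $K$, $g_{j-1}^2=O_p(\Lambda/n)$ for all $j\in J$.

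By MDE(ii), $\max_t|u_t|=o_p(\sqrt n)$. So the terms with $t+1\in J$ contribute $o_p(\sqrt\Lambda)$ to $\sum g_tu_{t+1}$, and $o_p(\Lambda)$ to $\sum g_t^2$.

*Step 4: the remaining dates.* Let $\mathcal H_t=\mathcal F_t\vee\mathcal G$. By MDE(iii), on $\{t\notin J\}$ the law of $u_t$ given $\mathcal H_{t-1}$ is its law given $\mathcal F_{t-1}$ and the event $\{t\notin J\}$.

For every $H$,

$$E(u_t^21\{t\in J\}\mid\mathcal F_{t-1})\le\omega(H)+H^2K/n ,$$

so the left side tends to zero uniformly. On $\{t\notin J\}$ it follows, by Cauchy–Schwarz for the mean, that uniformly in $t$,

$$E(u_t\mid\mathcal H_{t-1})=o(n^{-1/2}),\qquad\operatorname{Var}(u_t\mid\mathcal H_{t-1})=\sigma^2+o(1).$$

MDE(ii) continues to hold there, with $2\omega$ in place of $\omega$. The conditional means contribute $o(n^{-1/2})\sum|g_t|=o_p(\sqrt\Lambda)$.

What remains is

$$\Lambda^{-1/2}\sum_{t+1\notin J}g_t\{u_{t+1}-E(u_{t+1}\mid\mathcal H_t)\}.$$

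This is a sum of martingale differences for $(\mathcal H_t)$. Its conditional variance tends in probability to $\sigma^2$, and Step 2 gives the conditional Lindeberg condition. These two properties imply convergence to $N(0,\sigma^2)$ (Hall and Heyde, 1980, Corollary 3.1). Since $\bar V/\Lambda\to_p1$, we conclude that $T_n\to_dN(0,1)$. ∎
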